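\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ampleprop}{Proposition \ref{prop:ample}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\isigma}{\mathbf{I\Sigma}}
\newcommand{\ph}{\operatorname{PH}}
\newcommand{\feps}{F_{\varepsilon_0}}

\title[A Direct Lower Bound on Proof Lengths]{A Direct Lower Bound on Proof Lengths for the Paris-Harrington Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund has shown that certain $\Sigma_1$-instances of the Paris-Harrington Principle for $n$-element subsets have no proof by $\Sigma_{n-2}$-induction with G\"odel number up to $\feps(n-3)$. His argument combines an ordinal analysis of slow reflection with the lower bounds of Ketonen and Solovay. We give a short proof that needs neither. A single colouring yields a finite sequence of indiscernibles, which bounds the witnesses of $\Sigma_1$-sentences with short proofs, and this bound is applied twice. The colouring has eight colours for every $n$, so we also answer Freund's question whether the number of colours can be kept constant.
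\end{abstract}

\maketitle

Let us fix notation. We identify a number $N$ with $\{0,\dots,N-1\}$, and $[X]^n$ denotes the set of $n$-element subsets of $X$. A set $H$ is homogeneous for a colouring if all members of $[H]^n$ get the same colour, and it is large if $|H|\geq\min H$. The formula $\ph(k,m,n,N)$ says that every colouring $[N]^n\rightarrow k$ has a large homogeneous set $H\subseteq N$ with $|H|\geq m$. We assume that it is $\Delta_1$ in $\isigma_1$. By Paris and Harrington \cite{ph} a suitable $N$ always exists, although Peano Arithmetic does not prove this. We write $\sigma(n,k)$ for the least $N$ with $\ph(k,n+1,n,N)$. The aim of this paper is a direct proof of the following claim, in which $\feps$ belongs to the fast-growing hierarchy:
\begin{equation}\label{eq:main}
\parbox{11cm}{If $n$ is sufficiently large and $k\geq 8$, then every $\isigma_{n-2}$-proof of $\exists_N\ph(\overline k,\overline{n+1},\overline n,N)$ has G\"odel number above $\feps(n-3)$.}
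\end{equation}
For $k=10^{35(n-2)^2}$ this is the main result of Freund \cite[Theorem 2.7]{freund}. For $k=8$ he obtains it with $\isigma_{n-3}$ and $\feps(n-4)$, and leaves the case of $\isigma_{n-2}$ open. So (\ref{eq:main}) contains both parts of his theorem and settles the open case. The fragment cannot be improved, since $\isigma_{n-1}$-proofs can be found primitive recursively in $k$ and $n$ (see the introduction of \cite{freund}).

The idea is as follows. With three colours on $n$-tuples we can ensure that any long and sparse homogeneous sequence $a_0<a_1<\dots$ has this property: a $\Sigma_1$-sentence with an $\isigma_{n-2}$-proof up to $a_0$ has a witness up to $a_1$. With eight colours we find such a sequence below $\sigma(n,8)$, where $a_0$ exceeds a given primitive recursive function of $n$, and where all terms lie on the same side of a given number $M$. Take $M=\feps(n-3)$. By a construction of Gentzen, $\isigma_{n-2}$ has a short proof that $M$ exists. This yields $M\leq a_1$, and hence $M\leq a_0$. But now the property applies to all proofs up to $M$, so none of them shows that $\sigma(n,8)$ exists.

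Freund's proof passes through the slow provability of \cite{frw}. It uses a uniform characterization of reflection over the theories $\isigma_n$ from \cite{freund-reflection}, an infinitary analysis of Peano Arithmetic with slow reflection, estimates for a new hierarchy of functions, and an adaptation of the lower bounds on $\sigma$ due to Ketonen and Solovay \cite{ks}. None of this is needed here. We quote only textbook material: partial cut elimination for finite proofs, the majorization of primitive recursive functions by the Ackermann function, the monotonicity of $\feps$, and routine arithmetization in $\isigma_1$. On the other hand we do not recover Freund's results about slow reflection itself.

Most of our tools have a history. Bounding quantifiers by indiscernibles, and making homogeneous sets sparse by auxiliary colourings, are ideas of Paris and Harrington \cite{ph}. Kripke's fulfilment is a related method, developed by Quinsey \cite{quinsey}, who also treats unprovability for a fixed number of colours. The comparison of shifted tuples by three colours is borrowed from Kanamori and McAloon \cite{km}. The work closest to our Section \ref{sect:witnesses} is that of Arai \cite[Section 2]{arai}, who bounds witnesses by running through a finite derivation with diagonal indiscernibles. Our version keeps track of the exact arity and treats all proofs by one colouring. Section \ref{sect:ample} is in the spirit of the Ackermannian colourings in \cite{em,kojman-shelah} and of the Erd\H{o}s-Hajnal stepping-up lemma (see \cite{grs}). Short proofs that $\feps(n)$ exists are pointed out in \cite{freund}, and Freund and Pakhomov \cite{fp} use them for upper bounds on proof length. What we add is their use for a lower bound, by the double application described above, and a reduction to eight colours that does not raise the arity.

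The paper is organized as follows. Section \ref{sect:witnesses} bounds witnesses in terms of homogeneous sequences. Section \ref{sect:main} deduces (\ref{eq:main}), assuming that suitable sequences exist below $\sigma(n,8)$. They are constructed in Section \ref{sect:ample}, which is purely combinatorial.

\section{Bounding Witnesses via Homogeneous Sequences}\label{sect:witnesses}

The theory $\isigma_r$ consists of Robinson Arithmetic and $\Sigma_r$-induction, in the language $0,S,+,\cdot,\leq$ (see \cite{hp}). We count formulas of lower complexity among the $\Sigma_r$-formulas. Proofs are identified with their codes under a standard G\"odel numbering (cf.\ Remark \ref{rmk:coding}). A $\Sigma_1$-sentence has the form $\exists_y\theta(y)$ with $\theta\in\Delta_0$, and a witness for it is a number that satisfies $\theta$.

We use the usual one-sided sequent calculus for $\isigma_r$. Formulas are in negation normal form, bounded quantifiers are abbreviations, and a sequent is a finite set of formulas, read as a disjunction. The initial sequents provide all term instances of excluded middle for atoms, of the equality axioms and of Robinson's axioms (in bounded form), with arbitrary side formulas. All we need to know is that an initial sequent contains a true $\Delta_0$-formula under each assignment of numbers to the variables. The rules are
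\begin{gather*}
\frac{\Gamma,\varphi\qquad\Gamma,\psi}{\Gamma,\varphi\land\psi}\qquad
\frac{\Gamma,\varphi,\psi}{\Gamma,\varphi\lor\psi}\qquad
\frac{\Gamma,\varphi(t)}{\Gamma,\exists_x\varphi(x)}\qquad
\frac{\Gamma,\varphi(v)}{\Gamma,\forall_x\varphi(x)}\\[1ex]
\frac{\Gamma,\varphi\qquad\Gamma,\neg\varphi}{\Gamma}\ \text{(cut)}\qquad
\frac{\Gamma,\neg\varphi(v),\varphi(Sv)}{\Gamma,\neg\varphi(0),\varphi(t)}\ \text{(induction, $\varphi\in\Sigma_r$)},
\end{gather*}
where the variable $v$ is not free in the conclusion. Let $\Phi_r$ be the class of formulas that consist of at most $r$ quantifiers followed by a $\Delta_0$-formula. It is closed under negation, subformulas and substitution, and it contains the principal formulas of all initial sequents and inductions. Hence cuts outside $\Phi_r$ can be removed as in pure logic. This is the following standard result (see \cite[Section 1.4]{buss}, and \cite{bb} for explicit bounds):

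\begin{theorem}[Partial cut elimination]\label{thm:cut}
There is a primitive recursive function which, given $r\geq 1$ and an $\isigma_r$-proof of a $\Sigma_1$-sentence, returns a derivation of this sentence in which all formulas belong to $\Phi_r$.
\end{theorem}

Such derivations will be interpreted along sequences of the following kind:

\begin{definition}
A sequence $a_0<\dots<a_L$ is $f$-ample, for $f:\mathbb N\rightarrow\mathbb N$, if we have $L\geq f(a_0)$ and $a_{i+1}\geq f(a_i)$ for all $i<L$. It is homogeneous for a function $d$ on $\mathbb N^n$ if $d$ is constant on its increasing subsequences of length $n$.
\end{definition}

In the next result it is essential that $d_r$ does not depend on the proof $p$.

\begin{proposition}\label{prop:witness}
There are a primitive recursive function $f_0$ and functions $d_r:\mathbb N^{r+2}\rightarrow\{-1,0,1\}$ with the following property. Let $a_0<\dots<a_L$ be $f_0$-ample and homogeneous for $d_r$, where $1\leq r\leq a_0$. Then every $\Sigma_1$-sentence with an $\isigma_r$-proof $p\leq a_0$ has a witness $\leq a_1$.
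\end{proposition}
\begin{proof}
Choose a monotone primitive recursive function $e$ such that, for all $r,p\leq a$, the derivation from Theorem \ref{thm:cut} has height at most $e(a)$ and consists of $a$-small formulas. Here a formula is $a$-small if it has at most $e(a)$ symbols and involves only the first $e(a)$ variables. Let $X(a)$ be the finite set of pairs $(\varphi,s)$, where $\varphi$ is $a$-small and $s$ assigns values $\leq a$ to these variables. Put
\begin{equation*}
f_0(a):=2^{|X(a)|}+(a+2)^{e(a)}+a.
\end{equation*}
Write $\varphi\in\Phi_r$ as $Q_1x_1\dots Q_mx_m\,\theta$, with $\theta\in\Delta_0$ and $m$ minimal, and set
\begin{equation*}
\varphi^{b_1,\dots,b_r}:\equiv(Q_1x_1\leq b_1)\dots(Q_mx_m\leq b_m)\,\theta.
\end{equation*}
This operation commutes with negation and with substitution of terms. Define
\begin{equation*}
T(a;b_1,\dots,b_r):=\{(\varphi,s)\in X(a)\,|\,\varphi\in\Phi_r\text{ and $\varphi^{b_1,\dots,b_r}$ is true under $s$}\}.
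\end{equation*}
For each $a$ fix a linear order on the subsets of $X(a)$. Let $d_r(a,b_1,\dots,b_{r+1})$ be $-1$, $0$ or $1$ according as $T(a;b_1,\dots,b_r)$ is below, equal to or above $T(a;b_2,\dots,b_{r+1})$.

Consider a sequence as in the proposition. If the constant value of $d_r$ were not $0$, then the sets $T(a_0;a_{j+1},\dots,a_{j+r})$ for $j=0,\dots,L-r$ would be strictly monotone in our order. This is impossible because of $L-r\geq 2^{|X(a_0)|}$. So the value is $0$.

Now let $D$ be the derivation obtained from a proof $p\leq a_0$. Its height is at most $e(a_0)<L-r$. Say that $\varphi$ holds at stage $i$, under a given assignment, if $\varphi^{a_{i+1},\dots,a_{i+r}}$ is true, and that it fails otherwise. For $\Delta_0$-formulas this is ordinary truth. If $i<L-r$ and the assignment has values $\leq a_i$, then we have the following:
\begin{enumerate}[label=(\roman*)]
\item A formula of $D$ holds at stage $i$ if and only if it holds at stage $i+1$.
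\item Every term of $D$ has value $\leq a_{i+1}$.
\item A formula $\exists_x\varphi(x)$ of $D$ holds at stage $i$ if and only if $\varphi(b)$ holds at stage $i+1$ for some $b\leq a_{i+1}$. The dual statement is true of $\forall_x\varphi(x)$.
\end{enumerate}
Indeed, (i) follows from $d_r(a_i,\dots,a_{i+r+1})=0$. For (ii) note that a term with $m$ symbols has value at most $(a_i+2)^m$, and that $(a_i+2)^{e(a_0)}\leq f_0(a_i)\leq a_{i+1}$. If the quantified formula is not $\Delta_0$, then (iii) holds by definition. If it is $\Delta_0$, then (iii) follows from (ii), applied to the bounding term.

Suppose that the sentence derived by $D$ has no witness $\leq a_1$. We climb up through $D$, maintaining this condition: after $i$ steps, all formulas of the current sequent fail at stage $i$, under one assignment with values $\leq a_i$. By (iii) the condition is met at the root. Assume that it is met after $i$ steps. By (i) the formulas of the current sequent fail at stage $i+1$ as well. So it suffices to find a premise whose new formulas fail at stage $i+1$:
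\begin{itemize}
\item For $\land$ and $\lor$ the principal formula lies in $\Phi_r$ and is thus $\Delta_0$. Being false, it has a false conjunct or two false disjuncts, respectively.
\item For a cut, one of $\varphi$ and $\neg\varphi$ fails at stage $i+1$.
\item For $\exists$, the formula $\varphi(t)$ fails at stage $i+1$ by (ii) and (iii).
\item For $\forall$, (iii) gives $b\leq a_{i+1}$ such that $\varphi(b)$ fails at stage $i+1$. Assign $b$ to $v$.
\item For an induction, $\varphi(0)$ holds and $\varphi(t)$ fails at stage $i+1$. By (ii) there is $b<a_{i+1}$ such that $\varphi(b)$ holds and $\varphi(b+1)$ fails at this stage. Assign $b$ to $v$.
\end{itemize}
Changing the value of $v$ does not affect the side formulas. Eventually we reach an initial sequent in which all formulas fail. This is a contradiction, as it contains a true $\Delta_0$-formula.
\end{proof}

\section{No Short Proofs with Eight or More Colours}\label{sect:main}

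In this section we prove (\ref{eq:main}). We begin with the fast-growing hierarchy, in the version used in \cite{freund}. For ordinals below $\varepsilon_0$ write $\beta\gg\alpha$ if all exponents in the Cantor normal form of $\beta$ are at least $\alpha$; this includes $\beta=0$. The letter $\lambda$ stands for limit ordinals. Fundamental sequences are given by
\begin{alignat*}{2}
\{\beta+\omega^{\alpha+1}\}(x)&=\beta+\omega^\alpha\cdot(x+1)\qquad&&\text{for $\beta\gg\alpha+1$},\\
\{\beta+\omega^\lambda\}(x)&=\beta+\omega^{\{\lambda\}(x)}&&\text{for $\beta\gg\lambda$}.
\end{alignat*}
Put $\omega_0^\alpha=\alpha$ and $\omega_{j+1}^\alpha=\omega^{\omega_j^\alpha}$. With superscripts on functions denoting iteration, let
\begin{gather*}
F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\lambda(x)=F_{\{\lambda\}(x)}(x),\\
\feps(x)=F_{\omega_{x+1}^1}(x)=F_{\omega_x^{x+1}}(x).
\end{gather*}
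The function $\feps$ is strictly increasing (cf.\ \cite[Section 2]{frw}). For $\alpha<\varepsilon_0$ the relation $F_\alpha^i(x)=y$ is expressed by a $\Sigma_1$-formula in $\alpha,i,x,y$, which asserts that a computation exists. The theory $\isigma_1$ proves the recursion equations, in the sense that the left side is defined and has the stated value whenever the right side is defined (see \cite[Section 5]{sommer}).

The next lemma is Gentzen's construction \cite{gentzen}. We include the proof because the exact fragment matters.

\begin{lemma}\label{lem:gentzen}
There is a primitive recursive function which maps each $r\geq 1$ to an $\isigma_r$-proof that $F_{\omega_{r-1}^r}$ is total.
\end{lemma}
\begin{proof}
Call a formula $\varphi$ progressive if we have $\varphi(0)$ and, for all $\alpha$ and $\lambda$,
\begin{equation*}
\varphi(\alpha)\rightarrow\varphi(\alpha+1)\qquad\text{and}\qquad\forall_x\varphi(\{\lambda\}(x))\rightarrow\varphi(\lambda).
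\end{equation*}
Define
\begin{align*}
\varphi_1(\alpha)&:\equiv\forall_x\exists_y\,F_\alpha(x)=y,\\
\varphi_{j+1}(\alpha)&:\equiv\forall_\beta(\beta\gg\alpha\land\varphi_j(\beta)\rightarrow\varphi_j(\beta+\omega^\alpha)).
\end{align*}
Prenexing and contracting quantifiers shows that $\varphi_j$ is $\Pi_{j+1}$ in $\isigma_1$. So $\isigma_{j+1}$ proves induction for it. We claim that $\isigma_j$ proves $\varphi_j$ to be progressive.

For $j=1$ only the successor clause needs an argument. If $F_\alpha$ is total, then $\Sigma_1$-induction on $i$ shows that $F_\alpha^i(x)$ is defined, and so $F_{\alpha+1}$ is total.

Now work in $\isigma_{j+1}$, knowing that $\varphi_j$ is progressive. Its successor clause gives $\varphi_{j+1}(0)$. Next assume $\varphi_{j+1}(\alpha)$, and let $\beta\gg\alpha+1$ satisfy $\varphi_j(\beta)$. In view of $\beta+\omega^\alpha\cdot x\gg\alpha$, induction on $x$ yields $\forall_x\varphi_j(\beta+\omega^\alpha\cdot x)$. The limit clause for $\varphi_j$ gives $\varphi_j(\beta+\omega^{\alpha+1})$, as needed for $\varphi_{j+1}(\alpha+1)$. Finally assume $\forall_x\varphi_{j+1}(\{\lambda\}(x))$, and let $\beta\gg\lambda$ satisfy $\varphi_j(\beta)$. We get $\forall_x\varphi_j(\beta+\omega^{\{\lambda\}(x)})$ and then $\varphi_j(\beta+\omega^\lambda)$, as needed for $\varphi_{j+1}(\lambda)$. This proves the claim.

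In $\isigma_r$ we now obtain $\varphi_r(r)$ by $r$ successor steps. Taking $\beta=0$ shows that $\varphi_{j+1}(\alpha)$ implies $\varphi_j(\omega^\alpha)$, and $r-1$ such implications lead to $\varphi_1(\omega_{r-1}^r)$. The whole proof consists of instances of the fixed patterns above, prenex operations and evaluations of ordinal codes. It is thus primitive recursive in $r$.
\end{proof}

The Paris-Harrington Principle enters through the following result, whose proof is postponed to Section \ref{sect:ample}. As usual $(a,b]$ is the set of numbers $x$ with $a<x\leq b$.

\begin{ampleprop}
Let $f$ be primitive recursive, and let $r$ be sufficiently large in terms of $f$. For every function $d:\mathbb N^{r+2}\rightarrow\{-1,0,1\}$ and every number $M$ there is an $f$-ample sequence which is homogeneous for $d$ and satisfies
\begin{equation*}
f(r)\leq a_0<\dots<a_L<\sigma(r+2,8)\qquad\text{and}\qquad M\notin(a_0,a_L].
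\end{equation*}
\end{ampleprop}

We can now apply Proposition \ref{prop:witness} twice to the same sequence:

\begin{proposition}\label{prop:twice}
Let $g$ be primitive recursive. For all sufficiently large $r$, every $\Sigma_1$-sentence with an $\isigma_r$-proof $p\leq g(\feps(r-1))$ has a witness below $\sigma(r+2,8)$.
\end{proposition}
\begin{proof}
Put $M_r:=g(\feps(r-1))$. Using a $\Sigma_1$-definition of $g$ that is provably total in $\isigma_1$, consider the statement
\begin{equation*}
\exists_{u,v}\,(F_{\omega_{r-1}^r}(\overline{r-1})=u\land g(u)=v).
\end{equation*}
Bound all its unbounded existential quantifiers by a new variable $y$, and prefix $\exists_y$. The result is a $\Sigma_1$-sentence $\chi_r$ whose witnesses are all at least $M_r$. By Lemma \ref{lem:gentzen} there is a primitive recursive $h$ such that $h(r)$ is an $\isigma_r$-proof of $\chi_r$.

Set $f(a):=f_0(a)+h(a)+a$. For sufficiently large $r$, apply Proposition \ref{prop:ample} to $f$, $d_r$ and $M_r$. The resulting sequence is $f_0$-ample and satisfies $r,h(r)\leq a_0$. By Proposition \ref{prop:witness} the sentence $\chi_r$ has a witness $\leq a_1$, which shows $M_r\leq a_1$. Since $M_r\notin(a_0,a_L]$, we even have $M_r\leq a_0$. So Proposition \ref{prop:witness} applies to every proof $p\leq M_r$ of a $\Sigma_1$-sentence, and it provides a witness $\leq a_1<\sigma(r+2,8)$.
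\end{proof}

Claim (\ref{eq:main}) follows:

\begin{theorem}\label{thm:main}
There is a number $n_0$ such that, for all $n\geq n_0$ and all $k\geq 8$, every $\isigma_{n-2}$-proof of $\exists_N\ph(\overline k,\overline{n+1},\overline n,N)$ has G\"odel number above $\feps(n-3)$.
\end{theorem}
\begin{proof}
Pick $\delta\in\Delta_0$ such that $\isigma_1$ proves $\ph(k,m,n,N)\leftrightarrow\exists_w\delta(k,m,n,N,w)$. By appending a fixed $\isigma_1$-proof and instantiating its parameters, we can turn an $\isigma_{n-2}$-proof $p$ of $\exists_N\ph(\overline k,\overline{n+1},\overline n,N)$ into one of the $\Sigma_1$-sentence
\begin{equation*}
\exists_y\exists_{N\leq y}\exists_{w\leq y}\,\delta(\overline k,\overline{n+1},\overline n,N,w).
\end{equation*}
As $k$ and $n$ can be read off from $p$, the new proof is at most $g(p)$ for one monotone primitive recursive function $g$. Every witness of the displayed sentence is at least $\sigma(n,k)\geq\sigma(n,8)$. For large $n$, Proposition \ref{prop:twice} with $r=n-2$ therefore gives $g(p)>g(\feps(n-3))$, and thus $p>\feps(n-3)$.
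\end{proof}

In particular we recover Freund's theorem:

\begin{corollary}[{\cite[Theorem 2.7]{freund}}]\label{cor:freund}
For sufficiently large $n$ we have the following:
\begin{enumerate}[label=(\alph*)]
\item Every $\isigma_{n-2}$-proof of $\exists_N\ph(\overline{10^{35(n-2)^2}},\overline{n+1},\overline n,N)$ exceeds $\feps(n-3)$.
\item Every $\isigma_{n-3}$-proof of $\exists_N\ph(\overline 8,\overline{n+1},\overline n,N)$ exceeds $\feps(n-4)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is a special case of Theorem \ref{thm:main}. For (b) note that $\isigma_{n-3}$-proofs are $\isigma_{n-2}$-proofs, and that $\feps(n-4)<\feps(n-3)$.
\end{proof}

As in \cite{freund}, the choice of arithmetization is immaterial:

\begin{remark}\label{rmk:coding}
Consider another proof predicate that is $\Delta_1$ in $\isigma_1$ and yields the same notion of $\isigma_r$-provability, provably in $\isigma_1$ with $r$ as a variable. The provably total functions of $\isigma_1$ are primitive recursive (see \cite{hp}). So a proof $p$ of $\varphi$ in the new sense gives a standard proof that is primitive recursive in $r$, $p$ and $\varphi$. The sentences in Corollary \ref{cor:freund} are primitive recursive in $n$, and we have $n-2\leq\feps(n-3)$. For $p\leq\feps(n-3)$ the translation is therefore absorbed by the function $g$ of Proposition \ref{prop:twice}, and the corollary remains true.
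\end{remark}

\section{The Construction of Ample Homogeneous Sequences}\label{sect:ample}

It remains to prove Proposition \ref{prop:ample}. We will measure intervals by the branches of the Ackermann-P\'eter function,
\begin{equation*}
A_0(x)=x+1,\qquad A_{i+1}(0)=A_i(1),\qquad A_{i+1}(x+1)=A_i(A_{i+1}(x)).
\end{equation*}
It is classical that each $A_i$ is strictly increasing, and that every unary primitive recursive function is bounded everywhere by some $A_i$ (see \cite{peter}). By the last equation, the value of $A_{i+1}$ that follows a value $u$ is $A_i(u)$.

\begin{lemma}\label{lem:ackermann}
For $x<y$ we have the following:
\begin{enumerate}[label=(\alph*)]
\item If $(x,y]$ contains no value of $A_{i+1}$, then it contains at most $\max\{1,x-2\}$ values of $A_i$.
\item If $(x,y]$ contains two values of $A_{i+1}$, then $y\geq A_i(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $x<A_{i+1}(0)$, then $y<A_{i+1}(0)=A_i(1)$, so only $A_i(0)$ can lie in the interval. Otherwise let $u$ be the largest value of $A_{i+1}$ with $u\leq x$. Then we have $A_i(1)\leq x<y<A_i(u)\leq A_i(x)$. So $A_i(j)\in(x,y]$ requires $1<j<x$.

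(b) The interval contains consecutive values $u$ and $A_i(u)$ of $A_{i+1}$, which gives $y\geq A_i(u)\geq A_i(x)$.
\end{proof}

We now define the colouring. Six colours serve to make an auxiliary colouring of pairs constant, and two more take care of $d$.

\begin{lemma}\label{lem:eight}
Let $n\geq K+4$ and $N=\sigma(n,8)$. Consider a function $d:[N]^n\rightarrow\{-1,0,1\}$ and a set $P$ of at most two numbers. Then $d$ has a large homogeneous set $\{x_0<\dots<x_l\}\subseteq N$ with $l\geq n$, such that
\begin{equation*}
P\cap(x_0,x_l]=\emptyset\qquad\text{and}\qquad x_{j+2}\geq A_K(x_j)\quad\text{for all $j\leq l-2$}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $P_i$ be the range of $A_i$ for $i\leq K+1$, and put $P_{K+2}:=P$. For $x<y$ define
\begin{equation*}
c(x,y):=\max\{i\leq K+2\,|\,P_i\cap(x,y]\neq\emptyset\},
\end{equation*}
which makes sense because $y\in P_0$. The function $c$ has fewer than $n$ values, and
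\begin{equation}\label{eq:max}
c(x,z)=\max\{c(x,y),c(y,z)\}\qquad\text{for $x<y<z$}.
\end{equation}
With a set $y_0<\dots<y_{m-1}$ we associate a word of length $m-2$ in the letters ${<},{=},{>}$. Its $j$-th letter records how $c(y_j,y_{j+1})$ compares with $c(y_{j+1},y_{j+2})$. The run of a word is the length of its longest constant initial segment. Colour $Y\in[N]^n$ as follows:
\begin{itemize}
\item If the word of $Y$ has only the letter $=$, and $d(Y)\neq 0$, the colour is $d(Y)$.
\item Otherwise the colour is the pair consisting of the first letter of the word and the parity of its run.
\end{itemize}
There are $2+6=8$ colours. So we get a large homogeneous set $H=\{x_0<\dots<x_l\}$ with $l\geq n$.

Let us show that $c$ is constant on $[H]^2$. Consider the word $w$ of any $n+1$ consecutive elements of $H$. Deleting the last or the first letter of $w$ gives the words of two members of $[H]^n$. Whichever kind of colour $H$ has, these two words start with the same letter and have runs of the same parity. The first fact says that $w$ has run $t\geq 2$. If $w$ were not constant, then the two runs would be $t$ and $t-1$, against the second fact. So $w$ is constant. Its letter cannot be $<$ or $>$, since this would give $n$ different values of $c$. Thus $c(x_j,x_{j+1})$ has the same value $i$ for all $j<l$. By (\ref{eq:max}) all pairs from $H$ have value $i$.

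It follows that the word of any $Y\in[H]^n$ has only the letter $=$. For such $Y$ the colour determines $d(Y)$. Hence $H$ is homogeneous for $d$.

Finally we determine $i$. The interval $(x_0,x_l]$ contains at least $l$ elements of $P_i$, and no element of $P_{i'}$ for $i<i'\leq K+2$. In view of $l>2$ we cannot have $i=K+2$. Since $H$ is large we have $l>\max\{1,x_0-2\}$, so Lemma \ref{lem:ackermann}(a) excludes $i\leq K$. This leaves $i=K+1$. Therefore $(x_0,x_l]$ avoids $P$, and each interval $(x_j,x_{j+2}]$ contains two values of $A_{K+1}$. Lemma \ref{lem:ackermann}(b) yields $x_{j+2}\geq A_K(x_j)$.
\end{proof}

A change of scale turns this large set into an ample sequence:

\begin{proposition}\label{prop:ample}
Let $f$ be primitive recursive, and let $r$ be sufficiently large in terms of $f$. For every function $d:\mathbb N^{r+2}\rightarrow\{-1,0,1\}$ and every number $M$ there is an $f$-ample sequence which is homogeneous for $d$ and satisfies
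\begin{equation*}
f(r)\leq a_0<\dots<a_L<\sigma(r+2,8)\qquad\text{and}\qquad M\notin(a_0,a_L].
\end{equation*}
\end{proposition}
\begin{proof}
Enlarging $f$, we may assume that it is strictly increasing with $f(a)>a$. Put $G(a):=2f(a)+1$. Let $x^*$ be the largest $a$ with $G(a)\leq x$, or $0$ if there is none. Then we have $x^*\leq x$ and
\begin{equation}\label{eq:scale}
a\leq x^*\quad\Leftrightarrow\quad G(a)\leq x\qquad\text{for $a\geq 1$}.
\end{equation}
Choose $K$ such that $A_K$ bounds $G\circ f$, and let $r\geq K+2$. Apply Lemma \ref{lem:eight} with $n=r+2$ to the function $\{y_1<\dots<y_n\}\mapsto d(y_1^*,\dots,y_n^*)$ and to the set $P=\{G(f(r)),G(M)\}$. From the resulting $x_0<\dots<x_l$ define
\begin{equation*}
a_i:=x_{2i}^*\qquad\text{for $i\leq L:=\lfloor l/2\rfloor$}.
\end{equation*}
We check the required properties by means of (\ref{eq:scale}). In view of $x_{l-2}\geq l-2\geq r$ we have $x_l\geq A_K(r)\geq G(f(r))$. As $(x_0,x_l]$ avoids $P$, this forces $x_0\geq G(f(r))$, that is, $a_0\geq f(r)$. Largeness gives $l+1\geq x_0\geq G(a_0)=2f(a_0)+1$, and thus $L\geq f(a_0)$. From $x_{2i+2}\geq A_K(x_{2i})\geq G(f(a_i))$ we get $a_{i+1}\geq f(a_i)>a_i$. So the sequence is $f$-ample. By construction it is homogeneous for $d$, and $a_L\leq x_l<\sigma(r+2,8)$. Lastly, $a_0<M\leq a_L$ would imply $x_0<G(M)\leq x_l$, which the choice of $P$ excludes.
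\end{proof}

\end{document}
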